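# The local minimal/tight and unconditional/HI dichotomies without games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuellar Carrera, de Rancourt and Ferenczi proved that the minimal/tight dichotomy of Ferenczi–Rosendal and the first dichotomy of Gowers hold inside every D-family of subspaces, for example the family of non-Hilbertian subspaces. We give short, self-contained proofs of both theorems in full generality. They use no games, determinacy or Ramsey theorem. The new ingredient is a σ-ideal of families of operators, which lets us work directly with embeddings in place of strategies.

## 1. Introduction

### The theorems

Banach spaces are real, subspaces are closed, and $V\sqsubseteq Z$ means that $V$ embeds isomorphically into $Z$. Let $(M_n)_{n\ge0}$ be a finite-dimensional decomposition (FDD) of a space $M$. For $A\subseteq\mathbb N$, we write $M_A$ for the closed span of the $M_n$ with $n\in A$. The spaces $M_{\ge n}$ are the *tails* of $M$. A *block FDD* is a sequence of nonzero finite-dimensional subspaces with successive supports.

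A space $V$ is *tight in* $(M_n)$ if there are nonempty intervals $I_0<I_1<\cdots$ such that
$$V\not\sqsubseteq M_{\mathbb N\setminus\bigcup_{i\in B}I_i}\qquad\text{for every infinite }B\subseteq\mathbb N.$$

Let $F\subseteq Y$ be subspaces of a Banach space $X$, with $\dim F<\infty$. Write $[F,Y]$ for the set of subspaces between $F$ and $Y$. Write $[F,Y]_\varepsilon$ for the set of spaces $R(Z)$, where $Z\in[F,Y]$ and $R:Z\to X$ is an embedding with $\|R-\mathrm{Id}\|<\varepsilon$. A set of subspaces is *(Ellentuck) open* if, with each of its members $Y$, it contains some $[F,Y]_\varepsilon$.

Following [CRF], a set $\mathcal H$ of infinite-dimensional subspaces of $X$ is a *D-family* if:

- **(D1)** $Y\in\mathcal H\iff Y+F\in\mathcal H$, whenever $\dim F<\infty$;
- **(D2)** $\mathcal H=\bigcap_k\mathcal U_k$ for some open sets $\mathcal U_0\supseteq\mathcal U_1\supseteq\cdots$.

An FDD $(M_n)$ is *good* if $M_A\in\mathcal H$ for every infinite $A$. Throughout, $\mathcal H$ is a D-family with $X\in\mathcal H$.

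**Theorem A** ([CRF, Theorem 5.5]). *There is $Y\in\mathcal H$ with an FDD $(Y_n)$ such that one of the following holds:*

1. *$Y$ embeds into every member of $\mathcal H$ contained in $Y$;*
2. *every member of $\mathcal H$ contained in $Y$ is tight in $(Y_n)$.*

**Theorem B** ([CRF, Theorem 4.4]). *There is $Y\in\mathcal H$ with an FDD $(Y_n)$ such that one of the following holds:*

1. *$(Y_n)$ is good and unconditional;*
2. *$Y$ contains no topological direct sum of two members of $\mathcal H$.*

*In both theorems, if $X$ comes with an FDD, then $(Y_n)$ can be taken to be a block FDD of it.*

These dichotomies are the main results of [CRF], and Theorem A is the harder one. Section 6 deduces their versions for degrees and for non-Hilbertian spaces.

### Previous proofs

When $\mathcal H$ consists of all infinite-dimensional subspaces, Theorem A is due to Ferenczi and Rosendal [FR], building on Pelczar [P] and Ferenczi [F]. Their proof uses a generalized asymptotic game, its determinacy, a conversion of strategies into intervals, and a transfer of strategies to a second game. The variants of Rosendal [R] and of Cáceres-Rigo and Ferenczi [CF] also go through games.

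The proof of Theorem A in [CRF] invokes de Rancourt's adversarial Ramsey principle [dR] and the determinacy of an asymptotic game. It transfers strategies among four games and extracts intervals from a strategy by means of finite nets. It then merges the intervals obtained for different embedding constants.

The classical case of Theorem B is due to Gowers [G], and Maurey [M] gave a direct proof. In [CRF], Theorem B is deduced from a local Ramsey theorem for analytic sets, which rests on the abstract Gowers theorem of [dR]. That Ramsey theorem is neither used nor reproved here.

### What is new

The contribution is the proof of Theorem A in Sections 3 and 4. It has two new steps.

- We call a family of operators *thin* if the gaps in their supports obey a common eventual bound. Thin families form a σ-ideal. Fixing an embedding constant and extending a finite partial embedding both become applications of the countable pigeonhole principle.
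- One binary tree of partial embeddings produces a sequence of intervals. The definition of non-tightness, applied to these intervals, then gives minimality.

These steps replace all the games, the determinacy and Ramsey principles, the nets, and the merging of constants. I know of no earlier proof without games, even in the classical case.

Other ideas are borrowed. The use of two successive stabilizations over countably many finite states comes from [P] and [F]. That tightness is a smallness property was shown, in terms of Baire category, by Ferenczi and Godefroy [FG]. Thinness is modelled on eventual boundedness in $\mathbb N^{\mathbb N}$ (see [K]). The lemmas of Section 2 are versions of standard diagonal arguments and of lemmas in [CRF, §3]. The proof of Theorem B adapts Maurey's argument to pairs of finite-dimensional spaces. Everything needed is proved below from textbook facts.

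## 2. Diagonalization

**Lemma 1.** *Suppose that members $Y^0\supseteq Y^1\supseteq\cdots$ of $\mathcal H$ and nonzero finite-dimensional spaces $G_k\subseteq Y^k$ are chosen in the order $Y^0,G_0,Y^1,G_1,\dots$. By taking each $G_k$ large enough, one can ensure that the closed span $G_A$ is in $\mathcal H$ for every infinite $A$. If $Y^k$ has an FDD, one can take $G_k=Y^k_{<n}$ for some $n$.*

*Proof.* At stage $k$, let $a\subseteq\{0,\dots,k-1\}$. Since $G_a+Y^k\in\mathcal H$, some $[F,G_a+Y^k]_\varepsilon$ is contained in $\mathcal U_k$. For $G_k$ large enough, there is an automorphism $R$ of $G_a+Y^k$ with $\|R-\mathrm{Id}\|<\varepsilon$ and $R(F)\subseteq G_a+G_k$. Indeed, if $G_k$ is unrestricted, take $R=\mathrm{Id}$. In the FDD case, take a finite-rank perturbation of $\mathrm{Id}$ that moves a basis of $F$ into the dense subspace $\bigcup_n(G_a+Y^k_{<n})$.

If $Z\in[G_a+G_k,G_a+Y^k]$, then $R^{-1}Z\in[F,G_a+Y^k]$, so $Z\in\mathcal U_k$. Choose $G_k$ large enough for all $a$ at once.

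If $A$ is infinite and $k\in A$, this applies to $Z=G_A$ and $a=A\cap[0,k)$. Thus $G_A$ lies in infinitely many $\mathcal U_k$, hence in $\mathcal H$. ∎

If no FDD of $X$ is given, apply Lemma 1 with finite-codimensional spaces $Y^k$ such that $\|x\|\le2\|x+y\|$ for $x\in G_{<k}$ and $y\in Y^k$. As in Mazur's construction, these are obtained by intersecting kernels of finitely many functionals. Then $(G_k)$ is an FDD of a member of $\mathcal H$. We restrict to that member, which preserves (D1) and (D2).

So from now on $X$ has an FDD $(X_n)$, and **all supports refer to $(X_n)$**.

Fix a basis of each $X_n$. A vector is *rational* if it is a finite rational combination of these basis vectors. A finite-dimensional subspace is *rational* if it is spanned by rational vectors. There are countably many such subspaces. An operator is *rational* if it sends the rational vectors of its domain to rational vectors.

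A *block space* is a member $M$ of $\mathcal H$, given with a spanning block FDD $(M_n)$ of rational subspaces. The space $X$ is a block space, and so is every tail of a block space. We write $N\le M$ when $N\subseteq M$ and both are block spaces. Comparing supports gives:
$$\text{if }N\le M,\text{ then every tail of }M\text{ contains a tail of }N.\tag{1}$$

**Lemma 2.** *Let $M$ be a block space, let $V\in\mathcal H$ with $V\subseteq M$, and let $\eta>0$. There are $U\le M$ and an embedding $S:U\to V$ with $\|S-\mathrm{Id}\|<\eta$.*

*Proof.* Let $C$ be twice the constant of $(X_n)$. It bounds the coordinate projections of every block FDD.

Given $G_0,\dots,G_{k-1}$, let $M^k$ be the longest tail of $M$ supported after them, and put $V^k=V\cap M^k$. By (D1), $G_{<k}+V^k\in\mathcal H$. So there are a nonzero finite-dimensional $H_k\subseteq V^k$ and $\varepsilon_k>0$ with
$$[G_{<k}+H_k,\;G_{<k}+V^k]_{\varepsilon_k}\subseteq\mathcal U_k.$$
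We may assume $\varepsilon_0\le\min(\eta,1)$ and $\varepsilon_k\le\varepsilon_{k-1}/2$. Perturbing a basis of $H_k$ gives a rational $G_k\subseteq M^k$ and an isomorphism $R_k:G_k\to H_k$ with $\|R_k-\mathrm{Id}\|<\varepsilon_k/(4C)$.

Let $U$ be the closed span of the $G_k$. Define $S_k$ on $U$ to be the identity on $G_{<k}$ and $R_j$ on $G_j$ for $j\ge k$. Then
$$\|S_k-\mathrm{Id}\|<\sum_{j\ge k}\varepsilon_j/4\le\varepsilon_k/2.$$
Hence $S_k$ is an embedding and $\|S_k^{-1}-\mathrm{Id}\|<\varepsilon_k$. Its range belongs to $[G_{<k}+H_k,G_{<k}+V^k]$, so $U\in\mathcal U_k$. Thus $U\in\mathcal H$, and $S=S_0$ works. ∎

A property of block spaces is *hereditary* if it passes from $M$ to every $N\le M$. A block space $W$ *decides* the property if either some tail of $W$ has it, or no $M\le W$ has it.

**Lemma 3.** *Given countably many hereditary properties $P_0,P_1,\dots$, every block space contains a block space that decides them all.*

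*Proof.* Apply Lemma 1 as follows. Let $Z^0$ be the given space. For $k>0$, let $Z^k$ be a tail of $Y^{k-1}$ supported after $G_{k-1}$. Choose $Y^k\le Z^k$ with property $P_k$ if possible, and otherwise put $Y^k=Z^k$. The $G_k$ span a block space $W$ with $W_{\ge k}\subseteq Y^k$.

Suppose some $M\le W$ has $P_k$. By (1), a tail of $M$ lies in $Z^k$, and this tail has $P_k$. So $Y^k$ has $P_k$, and hence so does $W_{\ge k}$. ∎

## 3. Thin families of operators

For an operator $T$ with values in $X$, let $\operatorname{supp}T$ be the union of the supports of the vectors in its range. A family $\mathcal T$ of such operators is **thin** if there is $f:\mathbb N\to\mathbb N$ such that, for each $T\in\mathcal T$,
$$\operatorname{supp}T\cap[p,f(p)]\ne\varnothing\quad\text{for all but finitely many }p.$$
Otherwise $\mathcal T$ is **thick**.

**Lemma 4.** *Let $U$ and $M$ be block spaces.*

*(a) Subfamilies and countable unions of thin families are thin.*

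*(b) Let $F$ be rational, and let $\mathcal T$ be a thick family of operators into $F+M$. There is $m$ such that, for every $n\ge m$, the members of $\mathcal T$ with range in $F+M_{<m}+M_{\ge n}$ form a thick family.*

*(c) If $U$ is not tight in $(M_n)$, then the rational embeddings $U\to M$ form a thick family.*

*Proof.* (a) The claim about subfamilies is clear. If $f_j$ works for the $j$-th family, then $f(p)=\max_{j\le p}f_j(p)$ works for the union.

(b) Suppose not. Then for each $m$ there is $n(m)\ge m$ such that the family $\mathcal T_m$ of members with range in $F+M_{<m}+M_{\ge n(m)}$ is thin.

Given $p$, choose $m$ with $M_m$ supported after both $p$ and $F$, and put $f(p)=\max\operatorname{supp}M_{n(m)}$. If $T\in\mathcal T\setminus\mathcal T_m$, then some vector in its range has a nonzero component in some $M_j$ with $m\le j<n(m)$. So $\operatorname{supp}T$ meets $[p,f(p)]$. Hence $\mathcal T\setminus\bigcup_m\mathcal T_m$ is thin. By (a), $\mathcal T$ is thin, a contradiction.

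(c) Suppose that $f$ shows the family to be thin. Choose successive intervals $I_i=[a_i,b_i]$ such that
$$f(p_i)\le\max\operatorname{supp}M_{b_i},\qquad\text{where }p_i=\min\operatorname{supp}M_{a_i}.$$
Since $U$ is not tight, there are an infinite $B$ and an embedding $T$ of $U$ into $Z=M_{\mathbb N\setminus\bigcup_{i\in B}I_i}$.

We may take $T$ rational. To see this, concatenate bases of the $U_n$ consisting of rational vectors into a sequence $(u_j)$, with coordinate functionals $u_j^*$. Every rational vector of $U$ is a finite rational combination of the $u_j$. Replace $T$ by $T+\sum_j u_j^*(\cdot)(z_j-Tu_j)$, where the $z_j\in Z$ are rational and $\sum_j\|u_j^*\|\|z_j-Tu_j\|<\|T^{-1}\|^{-1}$.

Now $\operatorname{supp}T$ misses $[p_i,f(p_i)]$ for every $i\in B$. This contradicts the choice of $f$. ∎

## 4. Proof of Theorem A

A *$K$-embedding* is a linear map $T$ with $K^{-1}\|x\|\le\|Tx\|\le K\|x\|$ for all $x$ in its domain. A **state** is a tuple $s=(K,t,E,F)$, where:

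- $K\ge1$ is an integer;
- $E$ and $F$ are rational finite-dimensional subspaces;
- $t$ is a rational $K$-embedding of a rational subspace of $E$ into $X$.

There are countably many states. For block spaces $U$ and $M$, put
$$\mathcal E_s(U,M)=\{\text{rational $K$-embeddings }E+U\to F+M\text{ that extend }t\}.$$
Restricting an operator can only shrink its support. Therefore
$$\mathcal E_s(U,M)\text{ thick},\quad U'\le U,\quad M\le M'\quad\Longrightarrow\quad\mathcal E_s(U',M')\text{ thick}.\tag{2}$$

### Step 1. Stabilize

Say that $M$ **rejects** $s$ if $\mathcal E_s(U,M)$ is thin for every $U\le M$. This is hereditary in $M$. By Lemma 3, fix a block space $W$ that decides it for every $s$.

Say that $U$ **carries** $s$ if $\mathcal E_s(U,W')$ is thick for every tail $W'$ of $W$. This is hereditary in $U$, by (2). Fix $L\le W$ that decides it for every $s$.

Call $s$ **live** if some $U\le L$ carries $s$. By the choice of $L$, every live state is carried by a tail of $L$.

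### Step 2. Extend live states

**(i)** *If $s$ is live, then no $M\le L$ rejects $s$.*

Let $U\le L$ carry $s$. Each tail $W'$ of $W$ contains a tail $U'$ of $U$, and $\mathcal E_s(U',W')$ is thick by (2). So no tail of $W$ rejects $s$. The claim follows from the choice of $W$.

**(ii)** *If $U\le M\le L$ and $\mathcal E_{(K,t,E,F)}(U,M)$ is thick, then $s'=(K,t,E,F+M_{<m})$ is live for some $m$.*

Lemma 4(b) gives $m$ such that $\mathcal E_{s'}(U,M_{\ge n})$ is thick for every $n\ge m$. By (1) and (2), $U$ carries $s'$.

**(iii)** *If $s=(K,t,E,F)$ is live and $M\le L$, then there is a live state $(K,t',E,F')$ such that $t'$ extends $t$ to all of $E$ and $t'(E)+F'\subseteq F+M$.*

By (i), $\mathcal E_s(U,M)$ is thick for some $U\le M$. Its members are rational, so they have only countably many restrictions to $E$. By Lemma 4(a), one such restriction $t'$ makes $\mathcal E_{(K,t',E,F)}(U,M)$ thick. Apply (ii).

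### Step 3. Build the embeddings

If every member of $\mathcal H$ contained in $L$ is tight in $(L_n)$, then $L$ satisfies the second alternative.

Otherwise some such member is not tight. By Lemma 2, a block space $Y\le L$ embeds into that member, so $Y$ is not tight in $(L_n)$ either. We shall show that
$$Y\sqsubseteq N\quad\text{for every }N\le L.\tag{3}$$
By Lemma 2 again, $Y$ then embeds into every member of $\mathcal H$ contained in $L$. This gives the first alternative.

By Lemma 4(c) and (a), $\mathcal E_{(K,0,\{0\},\{0\})}(Y,L)$ is thick for some $K$. By (ii), some state $s_\varnothing=(K,0,\{0\},F_*)$ is live. Let $L_{\ge m_0}$ carry it, and put
$$r=\dim F_*+\dim L_{<m_0}.$$
Given $N\le L$, let $M$ be a tail of $N$ of codimension at least $r$ in $N$.

We construct integers $m_0<m_1<\cdots$, with intervals $I_i=[m_i,m_{i+1})$, and states $s_\sigma=(K,t_\sigma,E_\sigma,F_\sigma)$ indexed by finite binary words. For $\sigma$ of length $i$, we require
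$$L_{\ge m_i}\text{ carries }s_\sigma,\qquad E_\sigma=\sum_{j<i,\ \sigma(j)=1}L_{I_j},\qquad \operatorname{ran}t_\sigma+F_\sigma\subseteq F_*+M.$$
These hold for the empty word. Suppose level $i$ is built.

- *Skipping the next interval.* For each $\sigma$ of length $i$, obtain $s_{\sigma0}$ by applying (iii) to $s_\sigma$ and $M$. Choose $m_{i+1}>m_i$ so that $L_{\ge m_{i+1}}$ carries all these finitely many live states.
- *Keeping the next interval.* Put $s_{\sigma1}=(K,t_\sigma,E_\sigma+L_{I_i},F_\sigma)$. This state is carried by $L_{\ge m_{i+1}}$, because $\mathcal E_{s_{\sigma1}}(L_{\ge m_{i+1}},W')$ and $\mathcal E_{s_\sigma}(L_{\ge m_i},W')$ are the same family.

This completes the construction.

Since $Y$ is not tight in $(L_n)$, there is an infinite $B$ such that
$$Y\sqsubseteq L_{<m_0}\oplus L_J,\qquad\text{where }J=\bigcup_{i\notin B}I_i.$$
Follow the branch of the tree that has a $0$ exactly at the positions in $B$. Along this branch, the maps $t_\sigma$ extend one another. At each of the infinitely many zeros, the map becomes defined on all of the current $E_\sigma$. So their union is a $K$-embedding of $\bigcup_\sigma E_\sigma$ into $F_*+M$. Its domain is dense in $L_J$, so $L_J\sqsubseteq F_*+M$. Therefore
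$$Y\sqsubseteq L_{<m_0}\oplus L_J\sqsubseteq\mathbb R^r\oplus M\sqsubseteq N.$$
This proves (3). Both $L$ and $Y$ are spanned by block FDDs of $(X_n)$, so Theorem A is proved. ∎

## 5. Proof of Theorem B

Let $K\ge1$ be an integer, and let $E,F$ be rational finite-dimensional subspaces. A *witness* for $(K,E,F)$ is a pair of block spaces $U,V$ such that
$$\max(\|x\|,\|y\|)\le K\|x+y\|\qquad(x\in E+U,\ y\in F+V).\tag{4}$$
The property of containing no witness for a given triple is hereditary. Let $W$ decide all these properties.

Call a triple *split* if $W$ contains a witness for it. By (1), every tail of $W$ then contains a witness. By the choice of $W$, so does every $M\le W$.

A witness $U,V$ for $(K,E,F)$ is also a witness for $(K,E+G,F)$ whenever $G\subseteq U$ is rational. Hence:

**(∗)** *If $(K,E,F)$ is split and $M\le W$, then there is $U\le M$ such that $(K,E+G,F)$ is split for every rational $G\subseteq U$.*

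If $W$ contains no direct sum of two members of $\mathcal H$, we are done. Otherwise, there are members $Z,Z'\subseteq W$ of $\mathcal H$ and an integer $c\ge1$ with $\max(\|z\|,\|z'\|)\le c\|z+z'\|$ on $Z\times Z'$. Apply Lemma 2 to both, with $\eta=1/(6c)$, to obtain $U,V\le W$. For $u\in U$, $v\in V$ and $\mu=\max(\|u\|,\|v\|)$, we get
$$(1-\eta)\mu\le c\|u+v\|+2c\eta\mu.$$
Thus $\mu\le2c\|u+v\|$, and $(K,\{0\},\{0\})$ is split for $K=2c$.

Now use Lemma 1 to build a good block FDD $(G_k)$ in $W$. We maintain the condition that $(K,G_a,G_b)$ is split for every partition $a\sqcup b=\{0,\dots,k-1\}$, with empty parts allowed.

At stage $k$, start with a tail of $Y^{k-1}$ supported after $G_{k-1}$, or with $W$ if $k=0$. Shrink it by (∗) once for each ordered partition $(a,b)$, and call the result $Y^k$. Let $G_k=Y^k_{<n}$ be given by Lemma 1. Every triple $(K,G_a+G_k,G_b)$ is then split. Being split is symmetric in the two subspaces, so the condition holds for $k+1$.

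By (4),
$$\Big\|\sum_{j\in a}x_j\Big\|\le K\Big\|\sum_{j<k}x_j\Big\|$$
whenever $x_j\in G_j$ and $a\subseteq\{0,\dots,k-1\}$. So the good block FDD $(G_k)$ is unconditional. ∎

## 6. Degrees and non-Hilbertian spaces

For completeness, we derive the concrete forms of the dichotomies. The routine verifications follow [CRF, §3.3].

A *degree* assigns a number $d(Y,F)\ge0$ to each Banach space $Y$ and finite-dimensional subspace $F\subseteq Y$, subject to the following rule. There is a function $\kappa$, nondecreasing in both variables and with $\lim_{\lambda\to1}\kappa(\lambda,c)=c$, such that
$$d(Z,G)\le\kappa\big(\|S\|\|T\|,\,d(Y,F)\big)\tag{5}$$
whenever operators $S:G\to F$ and $T:Y\to Z$ satisfy $TSg=g$ on $G$. If $G=\{0\}$, the product of norms is read as $1$.

A space $Y$ is *$d$-large* if $\sup_Fd(Y,F)=\infty$, and *$d$-small* otherwise.

**Corollary.** *Every $d$-large space $X$ has a $d$-large subspace $Y$ with an FDD $(Y_n)$ such that $d(Y,Y_n)\to\infty$ and both of the following hold:*

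1. *either $(Y_n)$ is unconditional, or $Y$ contains no direct sum of two $d$-large subspaces;*
2. *either $Y$ embeds into all its $d$-large subspaces, or every $d$-large Banach space is tight in $(Y_n)$.*

*Proof.* We first check that the $d$-large subspaces of $X$ form a D-family. By (5), finite-dimensional spaces are $d$-small, and $d$-smallness passes to isomorphic copies and complemented subspaces. Conversely, suppose an infinite-dimensional space has a $d$-small hyperplane. Its hyperplanes are uniformly isomorphic, and each finite-dimensional subspace lies in one of them. So the space is $d$-small by (5). This gives (D1).

For (D2), let $\mathcal U_k$ consist of the subspaces $Y$ with $d(Y,F)>k$ for some $F$. Given such $Y$ and $F$, choose $\varepsilon\in(0,1)$ with
$$\kappa\Big(\frac{1+\varepsilon}{1-\varepsilon},k\Big)<d(Y,F).$$
For $R(Z)\in[F,Y]_\varepsilon$, inequality (5) with $S=R|_F$ and $T=R^{-1}$ forces $d(R(Z),R(F))>k$. So $\mathcal U_k$ is open.

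Apply Theorem B, and then Theorem A inside the resulting FDD. Condition 1 passes to block FDDs. A $d$-large space that does not embed into $Y$ is trivially tight in $(Y_n)$, and one that does is isomorphic to a $d$-large subspace of $Y$. So conditions 1 and 2 hold. They survive any blocking of $(Y_n)$: for tightness, pass to a subsequence of the intervals and enlarge them to unions of blocks.

It remains to find a blocking whose degrees tend to infinity. It suffices to show that $\sup_nd(Y,Y_{[m,n)})=\infty$ for every $m$. Suppose this supremum is $c<\infty$, and let $P$ be the projection onto $Y_{\ge m}$. Any finite-dimensional $G\subseteq Y_{\ge m}$ is moved into some $Y_{[m,n)}$ by an automorphism $R$ of $Y_{\ge m}$ with $\|R\|\|R^{-1}\|\le2$. Inequality (5), with $S=R|_G$ and $T=R^{-1}P$, gives $d(Y_{\ge m},G)\le\kappa(2\|P\|,c)$. So $Y_{\ge m}$ is $d$-small, contrary to (D1). ∎

For $d(Y,F)=d_{BM}(F,\ell_2^{\dim F})$, it is classical that the $d$-large spaces are exactly the non-Hilbertian ones. The corollary thus gives the subspaces in Theorems 4.5, 5.6 and 6.1 of [CRF]. For $d(Y,F)=\dim F$, choosing one nonzero vector in each $Y_n$ gives the classical dichotomies of [G] and [FR].

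## References

[CF] A. C. Cáceres-Rigo and V. Ferenczi, *Tight-minimal dichotomies in Banach spaces*, arXiv:2312.00721.

[CRF] W. Cuellar Carrera, N. de Rancourt and V. Ferenczi, *Local Banach-space dichotomies and ergodic spaces*, arXiv:2005.06458.

[dR] N. de Rancourt, *Ramsey theory without pigeonhole principle and the adversarial Ramsey principle*, arXiv:1805.04954.

[F] V. Ferenczi, *Minimality, homogeneity and topological 0-1 laws for subspaces of a Banach space*, arXiv:math/0502054.

[FG] V. Ferenczi and G. Godefroy, *Tightness of Banach spaces and Baire category*, arXiv:1111.6444.

[FR] V. Ferenczi and C. Rosendal, *Banach spaces without minimal subspaces*, J. Funct. Anal. 257 (2009), 149–193.

[G] W. T. Gowers, *An infinite Ramsey theorem and some Banach-space dichotomies*, Ann. of Math. 156 (2002), 797–833.

[K] A. S. Kechris, *On a notion of smallness for subsets of the Baire space*, Trans. Amer. Math. Soc. 229 (1977), 191–207.

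[M] B. Maurey, *A note on Gowers' dichotomy theorem*, in Convex Geometric Analysis, MSRI Publ. 34 (1998).

[P] A. M. Pelczar, *Subsymmetric sequences and minimal spaces*, arXiv:math/0106023.

[R] C. Rosendal, *α-minimal Banach spaces*, arXiv:1104.3543.
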